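\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{Invariant random subgroups of large support in hyperbolic and acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
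\maketitle

\begin{abstract}
We show that every infinite normal subgroup of a countable acylindrically hyperbolic group, including the group itself, is the normal closure of $2^{\aleph_0}$ continuous, faithful, weakly mixing invariant random subgroups. In a torsion-free non-elementary hyperbolic group, the support can be made equal to the closure of the set of all quasiconvex subgroups of infinite index. We also obtain faithful weakly mixing characteristic random subgroups of free groups of finite rank with prescribed normal closure.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to build large invariant random subgroups in groups acting on hyperbolic spaces. For acylindrically hyperbolic groups we control the normal closure, and for hyperbolic groups we control the support. The construction combines the geometry of rotating families with the cluster expansion of statistical mechanics. We begin with the terminology.

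Let $G$ be a countable group and $\Sub(G)\subset\{0,1\}^G$ its space of subgroups. An \emph{invariant random subgroup} (IRS) is a conjugation-invariant Borel probability measure $\mu$ on $\Sub(G)$. It is \emph{characteristic} (a CRS) if it is $\Aut(G)$-invariant, and \emph{continuous} if it has no atoms. The \emph{hull} of $\mu$ is the intersection of the subgroups in its support, and the \emph{normal closure} is the subgroup that they generate \cite{HT}. We call $\mu$ \emph{faithful} if its hull is trivial and \emph{spanning} if its normal closure is $G$. For $M\le G$, a measure-preserving action is \emph{$M$-weakly mixing} if every finite-dimensional $M$-invariant subspace of $L^2$ consists of constants. We omit $M$ when $M=G$.

Bowen, Grigorchuk and Kravchenko \cite{BGK} found $2^{\aleph_0}$ continuous weakly mixing IRS's in non-elementary hyperbolic groups, mapping class groups and outer automorphism groups of free groups. They noted, following Osin, that their proof covers all acylindrically hyperbolic groups. These IRS's lie in a free normal subgroup and are not faithful. Using the co-induction of Kechris and Quorning \cite{KQ}, Glasner and Hase \cite{GlHa} obtained faithful ones. The normal closure is then still a free subgroup of infinite index. They ask which groups have an ergodic IRS that is both faithful and spanning \cite[Question 2]{GlHa}. Our first result shows that all acylindrically hyperbolic groups do.

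\begin{thm}\label{thm:acyl}
Let $G$ be a countable acylindrically hyperbolic group and $N$ an infinite normal subgroup, for example $N=G$. Then $G$ has $2^{\aleph_0}$ continuous, faithful, weakly mixing IRS's with normal closure $N$. If $G$ is finitely generated, they can be chosen $N$-weakly mixing.
\end{thm}

The normal closure of a continuous IRS is infinite, so no other $N$ can occur.

For hyperbolic groups much more is true. Call a subgroup $K\le G$ \emph{saturated} if $C_K(k)$ has finite index in $C_G(k)$ for every nontrivial $k\in K$. In a hyperbolic group this is automatic when $k$ has infinite order, so torsion-free subgroups are saturated.

\begin{thm}\label{thm:hyp}
A torsion-free non-elementary hyperbolic group has $2^{\aleph_0}$ continuous weakly mixing IRS's whose support is exactly the closure of the set of quasiconvex subgroups of infinite index. For a non-elementary hyperbolic group with torsion, the same holds with the set of saturated quasiconvex subgroups of infinite index.
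\end{thm}

For free groups, ergodic IRS's with this support were found by Carderi, Gaboriau and Le Ma\^itre \cite{CGL}; see also \cite{Bo}. For torsion-free hyperbolic groups, the conjugation action on this closure was known to be highly topologically transitive, by work of Azuelos and Gaboriau \cite{AG} and of Hull, Minasyan and Osin \cite{HMO}. For surface groups and closed hyperbolic $3$-manifold groups the closure is the perfect kernel of $\Sub(G)$ \cite{AG}, which is the largest support that a continuous IRS can have.

Theorem \ref{thm:acyl} also has a consequence for characteristic random subgroups. In finite rank it strengthens \cite[Theorem 1.2]{BGK} and the free group case of \cite[Theorem 3.6]{GlHa}.

\begin{cor}\label{cor:free}
Let $\F_r$ be free of rank $2\le r<\infty$, and let $N$ be a nontrivial characteristic subgroup, for example $N=\F_r$. Then $\F_r$ has $2^{\aleph_0}$ continuous, faithful, $\Inn(\F_r)$-weakly mixing CRS's with normal closure $N$.
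\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:free} from Theorem \ref{thm:acyl}]
The group $\Aut(\F_r)$ is finitely generated, and it is acylindrically hyperbolic by \cite{GeHo}. Identify $\F_r$ with $\Inn(\F_r)$. Then $N$ is an infinite normal subgroup of $\Aut(\F_r)$, and an IRS of $\Aut(\F_r)$ that lies in $N$ is a CRS of $\F_r$. Weak mixing for $N$ implies weak mixing for the larger group $\Inn(\F_r)$.
\end{proof}

\begin{remark}
Let $K$ be a quasiconvex subgroup of a torsion-free hyperbolic group $G$, and let $F\subset G\setminus K$ be finite. Our construction gives a probability-measure-preserving action in which a set of points of positive measure is fixed by $K$ and moved by every element of $F$. For actions on finite sets this property is separability of $K$. That can fail even for $K=1$ \cite{OAI}.
\end{remark}

\begin{remark}
In Theorem \ref{thm:hyp} for torsion-free $G$, each element of $G$ lies in the random subgroup with positive probability. This cannot be extended to all acylindrically hyperbolic groups. Let $G=A*_CB$, where $A$ and $B$ are copies of Thompson's group $V$ and $|C|=2$. By \cite{DM}, an IRS almost surely meets each of $A$ and $B$ trivially or contains it. So if it meets $A$ nontrivially, it equals $G$. For hyperbolic groups with torsion, we leave open whether the word ``saturated'' can be removed from Theorem \ref{thm:hyp}.
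\end{remark}

Our random subgroups are generated by sparse random families of conjugates of given quasiconvex subgroups. Each conjugate preserves a quasiconvex set, its \emph{core}, and the chosen cores must not overlap much. We choose them while exploring growing balls in the quotient by the group generated so far. The geometry of this process is modelled on the windmills of Dahmani, Guirardel and Osin \cite{DGO}; see also \cite{CMM}. The difficulty is to make the outcome independent of the centre of the balls. For bounded cores, Shearer's measure \cite{Sh,SS} would achieve this. It does not apply to unbounded cores, because each overlaps infinitely many others. We therefore replace each rejected core by a family of bounded \emph{ghosts} with alternating signs. These act as a single object where the core is first reached, and cancel further along it.

\medskip\noindent{\bf Organization.}
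Section \ref{sec:prelim} collects background. In \S\ref{sec:irs} we state a theorem on random packings and deduce Theorems \ref{thm:acyl} and \ref{thm:hyp} from it. The geometric part of its proof is in \S\ref{sec:layers} and the probabilistic part is in \S\ref{sec:packings}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic graphs}

Let $X$ be a countable connected graph with $\delta$-slim triangles, $\delta\ge1$. Points are vertices, and lengths are rounded to integers when necessary. We write $[x,y]$ for a geodesic, $(x|y)_z$ for the Gromov product and $\cN_t$ for the closed $t$-neighbourhood. Given $\delta$, we fix constants
\[
\delta\ll\lambda\ll\ell\ll\rho\ll R\ll L,
\]
each a sufficiently large absolute multiple of the preceding one. The symbol $O(s)$ denotes a quantity bounded by an absolute multiple of $s$, independent of these choices.

Let $Q$ be $\sigma$-quasiconvex, with $\sigma\ge\delta$. The set $\pi_Q(x)$ of points of $Q$ nearest to $x$ has diameter $O(\sigma)$, and we treat it as a point. We use the following standard facts freely.
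\begin{itemize}
\item[(P1)] For $q\in Q$, the geodesic $[x,q]$ passes $O(\sigma)$-close to $\pi_Q(x)$. Also $d(\pi_Q(x),\pi_Q(y))\le d(x,y)+O(\sigma)$.
\item[(P2)] If $d(\pi_Q(x),\pi_Q(y))\gg\sigma$, then $[x,y]$ has a subsegment in $\cN_{O(\sigma)}(Q)$ that starts $O(\sigma)$-close to $\pi_Q(x)$ and ends $O(\sigma)$-close to $\pi_Q(y)$.
\item[(P3)] If $Q'$ is also $\sigma$-quasiconvex and $d(\pi_Q(x),\pi_Q(Q'))\gg\sigma$, then $\pi_{Q'}(x)$ is $O(\sigma)$-close to $\pi_{Q'}(Q)$.
\end{itemize}
The last is Behrstock's inequality. It follows by applying (P2) to $[x,\pi_{Q'}(x)]$.

\subsection{Acylindrical actions}

An action is \emph{acylindrical} if for each $\varepsilon$ there are $\theta$ and $n$ such that, whenever $d(x,y)\ge\theta$, at most $n$ elements move both $x$ and $y$ by at most $\varepsilon$. An acylindrically hyperbolic group acts acylindrically and non-elementarily on a hyperbolic Cayley graph, and each of its infinite normal subgroups acts non-elementarily there \cite[Theorem 1.2 and \S7]{Os}. From now on $G$ is countable and acts acylindrically, non-elementarily and coboundedly on $X$.

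\begin{lem}\label{lem:turn}
If $\delta$ is large enough, then for all $x,y_1,y_2,x',y'\in X$ there is $g\in G$ with $d(gx',x)\le\delta$ and $(gy'|y_j)_x\le\delta$ for $j=1,2$.
\end{lem}

\begin{proof}
By coboundedness we may assume that $x=x'=o$ is a fixed point of reference. Take high powers $w_1,\dots,w_4$ of independent loxodromic elements. The eight points $w_i^{\pm1}o$ are then very far from $o$ compared with their pairwise Gromov products at $o$. So there is $C\ll\min_i d(o,w_io)$ such that each $y_j$ has product greater than $C$ with at most one $w_io$, and $y'$ with at most one $w_i^{-1}o$. Let $g$ be one of the remaining $w_i$. Then $(gy'|go)_o=d(o,go)-(y'|g^{-1}o)_o\gg C$. Hence $(gy'|y_j)_o$ is bounded independently of $y'$ and $y_j$.
\end{proof}

We always assume that $\delta$ satisfies this lemma.

\begin{defn}
A subgroup $K\le G$ is \emph{admissible} if it acts metrically properly, with quasiconvex orbits and not coboundedly, and if the $2L$-neighbourhood of
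\[
X_K=\{x: d(x,kx)\le L\text{ for some }k\in K\setminus\{1\}\}
\]
consists of finitely many $K$-orbits.
\end{defn}

Admissible subgroups are finitely generated, so there are countably many. The trivial subgroup is admissible.

\begin{lem}\label{lem:schottky}
Let $N$ be an infinite normal subgroup and $t_1,\dots,t_m\in G$. There are $w_1,\dots,w_m\in N$ such that, for all large $n$, the subgroups $\langle w_i^n\rangle$ and $\langle w_1^nt_1w_1^n,\dots,w_m^nt_mw_m^n\rangle$ are admissible.
\end{lem}

\begin{proof}
Put $t_0=1$. The limit set of $N$ has no isolated points, and the pairs $(w^+,w^-)$ of fixed points of loxodromic elements of $N$ are dense in its square. So we can choose loxodromic $w_0,\dots,w_m\in N$ with $2m+2$ distinct fixed points and with $t_iw_i^+\ne w_i^-$. Put $k_i=w_i^nt_iw_i^n$. Then $k_i^{\pm1}o\to w_i^\pm$ as $n\to\infty$, so the Gromov products of these points stay bounded.

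By ping-pong, for large $n$ the $k_i$ generate a free group whose orbit map is a quasi-isometric embedding, with $d(o,ko)\ge2L|k|$ for reduced words $k$. Its nontrivial elements therefore move every point by more than $L$. The proper free factor $\langle k_1,\dots,k_m\rangle$ is not cobounded, so it is admissible. The assertion about $\langle w_i^n\rangle$ is clear.
\end{proof}

\subsection{The cluster expansion}\label{sec:cluster}

Let $\GG$ be a countable graph in which each vertex is adjacent to itself, and let $w$ be a real weight on its vertices. A set is \emph{independent} if no two distinct members are adjacent. Let $E^*$ be the set of vertices adjacent to some member of $E$. For finite $\Lambda\subset\GG$ put
\[
Z(\Lambda)=\sum_{I\subset\Lambda\text{ independent}}\ \prod_{v\in I}w(v).
\]
Assume that there is $\alpha:\GG\to[0,\infty)$ with
\begin{equation}\label{eq:KP}
\sum_{u\in\{v\}^*}|w(u)|e^{\alpha(u)}\le\alpha(v)\qquad\text{for all }v.
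\end{equation}
The theorem of Koteck\'y and Preiss \cite{KP} says that $Z(\Lambda)>0$ and $\log Z(\Lambda)=\sum_{C\subset\Lambda}\phi(C)$, where the function $\phi$ on finite sets satisfies $\sum_{C\cap\{v\}^*\ne\emptyset}|\phi(C)|\le\alpha(v)$. Hence, for any $\Gamma\subset\GG$ and finite $E\subset\GG$, the limit
\[
\zeta_\Gamma(E)=\lim_{\Lambda\uparrow\Gamma}\frac{Z(\Lambda\setminus E^*)}{Z(\Lambda)}
\]
exists. It is continuous in $\Gamma\in\{0,1\}^\GG$, and $|\log\zeta_\Gamma(E)|\le\sum_{v\in E}\alpha(v)$.

Call vertices of $\Gamma$ \emph{twins} if they have the same neighbours in $\Gamma\cup E$. Twins are adjacent to one another. So a finite set of twins affects $\zeta_\Gamma(E)$ only through the sum of its weights.

The next lemma is a variant of Shearer's construction \cite{Sh,SS}.

\begin{lem}\label{lem:shearer}
Let $\Gamma,\cF\subset\GG$ be disjoint, with $w(v)=-p_v<0$ on $\cF$. There is a unique law $\PP[\Gamma,\cF]$ of a random independent set $S\subset\cF$ such that
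\[
\Pr(E\subset S)=\zeta_\Gamma(E)\prod_{v\in E}p_v
\]
for all finite independent $E\subset\cF$. Suppose that $\cF=\cF_1\sqcup\cF_2$ and put $S_i=S\cap\cF_i$. Then $S_1$ has law $\PP[\Gamma,\cF_1]$, and given $S_1$ the set $S_2$ has law $\PP[(\Gamma\cup\cF_1)\setminus S_1^*,\ \cF_2\setminus S_1^*]$.
\end{lem}

\begin{proof}
Uniqueness follows from inclusion and exclusion. Suppose first that $\Gamma$ and $\cF$ are finite, and write $p_S=\prod_{v\in S}p_v$. Adding $p_v$ to the weight of $v$ has the effect of deleting $v$. So for $\cF'\subset\cF\cap\Lambda$,
\[
\sum_{S\subset\cF'\text{ independent}}p_S\,Z(\Lambda\setminus S^*)=Z(\Lambda\setminus\cF').
\]
Give $S$ the positive mass $p_SZ((\Gamma\cup\cF)\setminus S^*)/Z(\Gamma)$. All the assertions follow from this identity.

In general, exhaust $\Gamma$ and $\cF$ by finite sets. The laws converge by continuity of $\zeta$. The uniform bounds $\Pr(u\in S)\le p_ue^{\alpha(u)}$ are summable over the neighbours of any vertex, so the pairs $(S,S_1^*)$ also converge in law. The formula for the conditional law now passes to the limit, again by continuity of $\zeta$.
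\end{proof}

\section{Invariant random subgroups of geometric groups}\label{sec:irs}

\begin{defn}
A \emph{system of cores} consists of a countable $G$-set $\cC$, an equivariant family of nonempty sets $Q_c\subset X$ ($c\in\cC$), and an invariant, reflexive, symmetric relation $\sim$ on $\cC$, called \emph{conflict}. The $G$-orbits in $\cC$ are the \emph{types}. We write $K_c$ for the stabilizer of $c$ and $\pi_c$ for $\pi_{Q_c}$, and say that $c$ meets a set when $Q_c$ does. We require the following.
\begin{itemize}
\item[(C1)] Each $Q_c$ is $\delta$-quasiconvex.
\item[(C2)] If $a\sim b$ then $d(Q_a,Q_b)\le\delta$. If $a\not\sim b$ then $\diam\pi_a(Q_b)\le\delta$.
\item[(C3)] If $d(x,kx)\le L$ for some $k\in K_c\setminus\{1\}$, then $B(x,L)\subset Q_c$ and every core meeting $B(x,L)$ conflicts with $c$.
\item[(C4)] For any types $i,j$ there is $n_{ij}<\infty$ with this property. If $b$ has type $i$ and $y\in Q_b$, then there are at most $n_{ij}$ pairs $(b',y')$ with $b'$ of type $j$, $b'\sim b$ and $y'\in Q_{b'}\cap B(y,L)$.
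\item[(C5)] For each $u\in Q_c$ there are points $x$ arbitrarily far from $Q_c$ with $d(\pi_c(x),K_cu)\ge L$.
\end{itemize}
A set of cores is \emph{independent} if no two distinct members conflict. A \emph{packing} is an independent set $\omega$ that is invariant under $H_\omega=\langle K_c:c\in\omega\rangle$.
\end{defn}

\begin{thm}\label{thm:packing}
Every system of cores has a $G$-invariant random packing $\omega$ which almost surely has the following properties.
\begin{itemize}
\item[a)] It contains cores of every type.
\item[b)] There is a subset of $\omega$, meeting every $H_\omega$-orbit, such that $H_\omega$ is the free product of the corresponding groups $K_c$.
\item[c)] If $X$ is locally finite and each $K_c$ is cocompact on $Q_c$, then any finitely many of these factors generate a subgroup with quasiconvex orbits.
\end{itemize}
\end{thm}

The proof occupies \S\ref{sec:layers} and \S\ref{sec:packings}. In the rest of this section we deduce the main theorems from it.

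\subsection{Cores of admissible subgroups}

\begin{lem}\label{lem:cores}
For a suitable $\delta$ the following holds. Let $(K_i,F_i)$ be a countable list with $K_i$ admissible and $F_i\subset G$ finite. Then $\cC=\bigsqcup_iG/K_i$ carries a system of cores in which each $K_c$ is cocompact on $Q_c$, and the identity coset $c_i\in G/K_i$ conflicts with $fc_i$ for all $f\in F_i$.
\end{lem}

\begin{proof}
Let $\delta_0$ be a hyperbolicity constant for $X$ that satisfies Lemma \ref{lem:turn}. Choose $\theta\gg\delta_0$ large in terms of the acylindricity constants, and put $\delta=2\theta$. This determines $L$. Fix $(K,F)=(K_i,F_i)$.

Let $J$ be a pair of points at distance $L$. Let $Y$ be a union of finitely many $K$-orbits that contains $\cN_{2L}(X_K)\cup J\cup FJ$. It is $\kappa$-quasiconvex for some $\kappa$. There are finitely many $K$-orbits of pairs in $Y$ at distance at most $100(\kappa+\delta_0)$. For each, adjoin to $Y$ the orbit of a geodesic joining the pair, and call the result $Q^0$. Every point on a geodesic with endpoints in $Y$ is $O(\delta_0)$-close to one of the adjoined geodesics. So $Q^0$ is $O(\delta_0)$-quasiconvex.

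Since $K$ is not cobounded, there is $w$ with $d(w,Q^0)=5L$. Let $\bar w\in Q^0$ be a nearest point, put $W=[\bar w,w]$, and let $Q=Q^0\cup KW$. This set is $O(\delta_0)$-quasiconvex and has finitely many $K$-orbits, so its bounded subsets are finite. Define $Q_{gc_i}=gQ$. Then (C1) holds.

To check (C5), let $z\in W$ be at distance $L$ or $4L$ from $Q^0$. By Lemma \ref{lem:turn} there are points $x$ arbitrarily far from $z$ with $(x|w)_z,(x|\bar w)_z\le\delta_0$. We have $\bar w\notin X_K$, since $Q^0$ contains $\cN_{2L}(X_K)$. So (P1) and (P2), applied to $Q^0$, show that every geodesic from $z$ to $Q\setminus W$ passes $O(\delta_0)$-close to $\bar w$. Hence $(x|q)_z=O(\delta_0)$ for all $q\in Q$. Thus $x$ is far from $Q$, and $\pi_Q(x)$ is $O(\delta_0)$-close to $z$. The function $d(\cdot,Q^0)$ is constant on each orbit $Ku$, so one of the two choices of $z$ gives (C5).

Declare $a\sim b$ if $\cN_\varepsilon(Q_a)\cap\cN_\varepsilon(Q_b)$ has diameter at least $\theta$. Here $\varepsilon=O(\delta_0)$ is large enough that (P2) gives (C2). The relation is reflexive, and $c_i\sim fc_i$ for $f\in F$ because $fJ\subset Q\cap fQ$. If $x\in X_K$, then $B(x,2L)\subset Q$. Any core meeting $B(x,L)$ has diameter at least $L$, so it meets $B(x,2L)$ in a set of diameter at least $\theta$. This gives (C3).

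For (C4) it suffices to prove finiteness for a single pair $(b,y)$, since such pairs of type $i$ form finitely many orbits. Let $b'\sim b$ and $y'\in Q_{b'}\cap B(y,L)$. We claim that there are $q_1,q_2\in Q_b\cap B(y,11L)$ with $d(q_1,q_2)\ge\theta/2$, both $O(\delta_0)$-close to $Q_{b'}$. This is clear if $\cN_\varepsilon(Q_b)\cap\cN_\varepsilon(Q_{b'})\subset B(y,10L)$. Otherwise let $z$ be a point of the intersection outside this ball. Then $[y,z]$ and $[y',z]$ are $O(\delta_0)$-close at distances $2L$ to $3L$ from $y$, and the claim follows.

There are finitely many choices of $(q_1,q_2)$. There are also finitely many $G$-orbits of triples $(b',q_1',q_2')$ with $b'$ of type $j$, $q_1',q_2'\in Q_{b'}$ and $d(q_1',q_2')\le23L$. By acylindricity, each orbit contains finitely many triples with $(q_1',q_2')$ within $O(\delta_0)$ of $(q_1,q_2)$. So there are finitely many $b'$, and each $Q_{b'}\cap B(y,L)$ is finite.
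\end{proof}

Apply the lemma with one type for each triple $(K,F,q)$, where $K$ is admissible, $F\subset G$ is finite and $q\in\mathbb Q\cap(0,1)$. Write $q(c)$ for the third entry of the type of $c$. Let $\nu$ be an ergodic component of the random packing in Theorem \ref{thm:packing} for which a), b) and c) hold almost surely.

Then $H_\omega$ almost surely contains a conjugate of every admissible subgroup. By invariance and countability, $\nu(c\in\omega)>0$ for every core $c$. If $\omega$ contains the identity coset $c$ of type $(K,F,q)$, then
\begin{equation}\label{eq:near}
K\le H_\omega\qquad\text{and}\qquad H_\omega\cap F\subset K.
\end{equation}
Indeed, if $f\in F$ preserves $\omega$, then $fc\in\omega$ conflicts with $c$, so $fc=c$.

\subsection{Weak mixing}

\begin{lem}\label{lem:wm}
Let $M=G$, or let $G$ be finitely generated and $M$ an infinite normal subgroup. Then $\nu$ is $M$-weakly mixing.
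\end{lem}

\begin{proof}
We first note that $G=MH_\omega$ almost surely. If $M\ne G$, apply Lemma \ref{lem:schottky} to $M$ and a generating set of $G$. This gives an admissible $K$ with $G=MK$, and $H_\omega$ contains a conjugate of $K$. As $H_\omega$ fixes $\omega$, every $M$-invariant function is $G$-invariant, and hence constant.

Suppose that $\nu$ is not $M$-weakly mixing. Then there are a unitary representation $\sigma$ of $M$ on $\mathbb C^d$ without nonzero invariant vectors, and a nonzero $\mathbb C^d$-valued function $\psi\in L^2(\nu)$, such that $\psi(g\omega)=\sigma(g)\psi(\omega)$ for $g\in M$. Choose $t_1,\dots,t_m\in M$ without a common nonzero fixed vector, and take $w_i\in M$ from Lemma \ref{lem:schottky}. For suitable large $n$, all $\sigma(w_i^n)$ are close to the identity. So the admissible group $K=\langle w_i^nt_iw_i^n\rangle\le M$ has no nonzero fixed vector.

Almost surely $gKg^{-1}\le H_\omega$ for some $g$, and we may take $g\in M$ because $G=H_\omega M$. This subgroup fixes $\omega$ and therefore $\psi(\omega)$. Thus $\psi=0$, a contradiction.
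\end{proof}

\subsection{Support and normal closure}

Let $\cK$ be an infinite conjugation-invariant family of admissible subgroups that contains the trivial subgroup. For $0<t<1$, let $\mu_t$ be the law under $\nu$ of
\[
H_{\omega,t}=\langle K_c: c\in\omega,\ K_c\in\cK,\ q(c)\le t\rangle.
\]
This IRS is a factor of $\nu$, so it inherits the conclusion of Lemma \ref{lem:wm}. By \eqref{eq:near} its support contains $\cK$. Hence $\mu_t$ is faithful, and its normal closure is the subgroup generated by $\cK$. It is continuous, since an ergodic measure with an atom has finite support.

By Theorem \ref{thm:packing}b), $H_{\omega,t}$ is the normal closure in $H_\omega$ of those free factors that have $K_c\in\cK$ and $q(c)\le t$. Since all types occur, $H_{\omega,s}$ is almost surely a proper subgroup of $H_{\omega,t}$ when $s<t$. So some $g\in G$ has larger probability under $\mu_t$ than under $\mu_s$. The measures $\mu_t$ are therefore distinct.

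\begin{proof}[Proof of Theorem \ref{thm:acyl}]
Let $\cK$ consist of the admissible subgroups of $N$. For $g\in N$, Lemma \ref{lem:schottky} gives $w\in N$ and $n$ such that $\langle w^n\rangle$ and $\langle w^ngw^n\rangle$ belong to $\cK$. So $\cK$ generates $N$, and the measures $\mu_t$ have all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $X$ be a locally finite Cayley graph, and let $\cK$ be the family of saturated quasiconvex subgroups of infinite index. We check that each $K\in\cK$ is admissible. Suppose that $d(x,kx)\le L$ with $k\in K\setminus\{1\}$. After translating by $K$, we may assume that $1$ is a point of $K$ nearest to $x$. By (P1) there are then finitely many possibilities for $k$. For each, the set $\{x:d(x,kx)\le L\}$ is a finite union of cosets of $C_G(k)$, and so lies at bounded distance from $K$. Hence $K$ is admissible.

It remains to show that $H_{\omega,t}$ almost surely lies in the closure of $\cK$. It is an increasing union of subgroups $P_0$, each generated by finitely many $K_c\in\cK$ with $c\in\omega$. We show that $P_0\in\cK$.

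By Theorem \ref{thm:packing}, these $K_c$ are conjugates of factors inside a quasiconvex subgroup $P$ that is a finite free product of factors of $H_\omega$. Consider the Kurosh decomposition of $P_0\le P$. Each nontrivial generating group $K_c$ is conjugate in $P_0$ to one of its factors. There are no other factors, since the $K_c$ generate $P_0$. So each vertex stabilizer of the Bass--Serre tree of $P$ either lies in $P_0$ or meets it trivially. As $P_0$ is finitely generated, it is cocompact on a subtree, and hence undistorted in $P$. Thus $P_0$ is quasiconvex in $G$.

Every torsion element of $P_0$ is conjugate in $P_0$ into one of the $K_c$, so $P_0$ is saturated. Finally, $P_0$ has infinite index in $G$, because it lies in $H_\omega$, which is not finitely generated.
\end{proof}

\section{Layers}\label{sec:layers}

Fix a system of cores. A ball $B=B(o,r)$ comes with a centre $o$ and an integer radius $r\ge-1$; it is empty when $r=-1$. We say that $B'=B(o',r')$ \emph{follows} $B$ if $d(o,o')\le1$ and $\ell\le r'-r\le10\ell$.

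\begin{defn}
Let $H\le G$, and let $A$ be an $H$-invariant independent set of cores, each meeting $HB$. Put
\[
U=Ho\cup HB\cup\bigcup_{a\in A}Q_a.
\]
The triple $(H,A,B)$ is a \emph{frame} if the following hold.
\begin{itemize}
\item[(F1)] Let $J$ be a subsegment of length $\lambda$ of a geodesic with endpoints in $U$. Then $d(J,Ho)\le r-\lambda/100$, or $\diam\pi_a(J)\ge\lambda/100$ for some $a\in A$.
\item[(F2)] If $x$ is within $10\lambda$ of two distinct cores of $A$, then $d(x,Ho)\le r+\ell/10$.
\end{itemize}
A pair $(\Omega,B)$ is a \emph{state} if $(H_\Omega,\Omega,B)$ is a frame and
\begin{itemize}
\item[(F3)] each nontrivial element of $H_\Omega$ lies in $K_a$ for some $a\in\Omega$, or moves every point by at least $L/2$.
\end{itemize}
\end{defn}

For example, $(\emptyset,B(o,-1))$ is a state. By (F1), the set $U$ of a frame is $2\lambda$-quasiconvex. Relative to a frame, a core is \emph{old} if it meets $HB$. Any other core is \emph{frozen} if it conflicts with a member of $A$, and \emph{free} if not.

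\begin{lem}\label{lem:proj}
Let $(H,A,B)$ be a frame. If $c$ is free, then $\diam\pi_c(U)=O(\lambda)$. If $c$ is frozen, then each point of $\pi_c(U)$ is $O(\lambda)$-close to some $a\in A$ with $a\sim c$.
\end{lem}

\begin{proof}
Suppose that $x,y\in U$ have projections to $Q_c$ at distance at least $2\lambda$. By (P2), $[x,y]$ has a subsegment $J\subset\cN_{O(\delta)}(Q_c)$ of length $\lambda$ that starts $O(\delta)$-close to $\pi_c(x)$. Since $c$ misses $HB$, the first alternative in (F1) fails. So $\diam\pi_a(J)\ge\lambda/100$ for some $a\in A$. Then $a\sim c$ by (C2), and $Q_a$ passes $O(\delta)$-close to $J$.

This proves the first assertion. It also proves the second for those $x$ that have such a partner $y$. For any other $x\in U$, take $a\in A$ with $a\sim c$ and $y\in Q_a$ within $\delta$ of $Q_c$. Then $d(\pi_c(x),y)=O(\lambda)$.
\end{proof}

For the rest of this section $(\Omega,B)$ is a state, $H=H_\Omega$, and $B'$ follows $B$. A \emph{candidate} is a free core that meets $HB'$. A \emph{layer} is an $H$-invariant independent set $S$ of candidates. Given a layer, put
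\[
\hat U=HB'\cup\bigcup_{a\in\Omega\cup S}Q_a,\qquad H'=\langle H,K_c:c\in S\rangle,\qquad\Omega'=H'(\Omega\cup S),\qquad U'=H'\hat U.
\]
For a candidate $c$, choose $u_c\in\pi_c(o)$. If $c$ meets $hB'$, then $\pi_c(ho')\subset hB'$. So Lemma \ref{lem:proj} gives $d(u_c,HB')=O(\lambda)$.

\begin{lem}\label{lem:frame}
The triple $(H,\Omega\cup S,B')$ is a frame. Moreover, it satisfies (F1) for all subsegments of length at least $\lambda/2$, with $\lambda/20$ in place of $\lambda/100$.
\end{lem}

\begin{proof}
Let $J$ be such a subsegment of a geodesic $[x,y]$ with $x,y\in\hat U$. Join each of $x$ and $y$ to $Ho'$ by a geodesic with endpoints in one core of $\Omega\cup S$, followed by a radius of a translate of $B'$. Either piece may be trivial. Then $[x,y]$ lies in the $O(\delta)$-neighbourhood of these four geodesics and a fifth of the form $[ho,h'o]$. So $J$ has a subsegment of length at least $\lambda/11$ that is $O(\delta)$-close to a subsegment $J_1$ of one of the five.

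If $J_1$ lies on a radius, the first alternative of (F1) holds. If it lies on a geodesic with endpoints in a core, the second holds. So let $J_1\subset[ho,h'o]$. If $d(J_1,Ho)\le r+\ell/2$, the first alternative holds because $r'\ge r+\ell$.

Otherwise extend $J_1$ by $\ell/4$ in both directions along $[ho,h'o]$. The extension is farther than $r+\ell/4$ from $Ho$. As $U$ is $2\lambda$-quasiconvex, each of its points is within $2\lambda$ of a core of $\Omega$. By (F2) this core $a$ is the same for all of them. Hence the middle part $J_1$ is $O(\delta)$-close to $Q_a$, and the second alternative holds.

For (F2), let $x$ be within $10\lambda$ of distinct cores $a,c\in\Omega\cup S$. If both are in $\Omega$, we use (F2) for $(\Omega,B)$. So let $c\in S$. If $a\in\Omega$, then $x$ is $O(\lambda)$-close to $\pi_c(U)$, and hence to $u_c$. If $a\in S$, then $[x,o]$ stays $O(\lambda)$-close to $Q_c$ until it comes $O(\lambda)$-close to $u_c$, and likewise for $a$. Since $a\not\sim c$, the point $x$ is $O(\lambda)$-close to $u_a$ or to $u_c$. In every case $d(x,HB')=O(\lambda)$, which gives (F2).
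\end{proof}

\begin{lem}\label{lem:fold}
Let $S$ be a layer.
\begin{itemize}
\item[a)] The pair $(\Omega',B')$ is a state with $H_{\Omega'}=H'$. The group $H'$ is the free product of $H$ and the groups $K_c$, where $c$ ranges over any set of representatives of the $H$-orbits in $S$.
\item[b)] If $S\ne\emptyset$, there are points arbitrarily far from $U'$.
\item[c)] One of the following holds.

\emph{Exceptional case:} $B=\emptyset$, $S=\{c\}$, and every core meeting $B(o,L/2)$ conflicts with $c$.

\emph{Regular case:} Let $Y=gHB'$ with $g\in H'\setminus H$, or let $Y=Q_a$ with $a\in\Omega'\setminus(\Omega\cup S)$. Then $d(HB',Y)\ge L/2$, and any core within $L/100$ of both $HB'$ and $Y$ conflicts with a member of $S$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $d(u_c,ku_c)\le L$ for some $c\in S$ and $k\in K_c\setminus\{1\}$. By (C3), $Q_c$ contains $B(u_c,L)$. Since $d(u_c,Ho)\le r+O(\ell)$ and $c$ misses $HB$, the ball $B$ is empty. So $\Omega=\emptyset$, $H=1$ and $B(o,L/2)\subset B(u_c,L)$. Now (C3) puts us in the exceptional case. Here $H'=K_c$ and $U'=\hat U=Q_c$, so a) and b) follow from Lemma \ref{lem:frame} and (C5).

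From now on $d(u_c,ku_c)>L$ for all such $c$ and $k$. For $c\in S$, let $Y_c$ be the union of $HB'$ and the sets $Q_a$ with $a\in(\Omega\cup S)\setminus\{c\}$. We have $HB'\subset\cN_{11\ell}(U)$, and each of these $Q_a$ meets $HB'$. So Lemma \ref{lem:proj} and (C2) give
\begin{equation}\label{eq:side}
\pi_c(Y_c)\subset B(u_c,O(\ell)).
\end{equation}

Every $g\in H'$ can be written as $k_1\cdots k_mh$, with $h\in H$, $k_i\in K_{c_i}\setminus\{1\}$, $c_i\in S$ and $c_i\ne c_{i+1}$. Assume that $m\ge1$ and put
\[
g_i=k_1\cdots k_i,\qquad e_i=g_{i-1}c_i=g_ic_i,\qquad z_i=g_{i-1}u_{c_i},\qquad z_i'=g_iu_{c_i}.
\]
Then $d(z_i,z_i')>L$. By \eqref{eq:side}, the projections of $Q_{e_{i-1}}$ and $Q_{e_{i+1}}$ to $Q_{e_i}$ are $O(\ell)$-close to $z_i$ and $z_i'$ respectively.

Let $x\in Y_{c_1}$ and $y\in g_mY_{c_m}$. By \eqref{eq:side}, $\pi_{e_1}(x)$ is $O(\ell)$-close to $z_1$. If $\pi_{e_i}(x)$ is $O(\ell)$-close to $z_i$, then by (P3) the point $\pi_{e_{i+1}}(x)$ is $O(\delta)$-close to $\pi_{e_{i+1}}(Q_{e_i})$, so the errors do not accumulate. By induction and symmetry,
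\begin{equation}\label{eq:chain}
d(\pi_{e_i}(x),z_i)=O(\ell)\quad\text{and}\quad d(\pi_{e_i}(y),z_i')=O(\ell)\qquad(1\le i\le m).
\end{equation}
By (P2), $[x,y]$ has subsegments $I_i\subset\cN_{O(\delta)}(Q_{e_i})$ running from near $z_i$ to near $z_i'$. Also by (P2), $[x,z_{i+1}]$ passes $O(\ell)$-close to $z_i'$. So the $I_i$ occur in order, with overlaps $O(\ell)$. Hence
\begin{equation}\label{eq:far}
d(x,y)\ge mL/2.
\end{equation}

In the applications below we take $m$ minimal. This ensures that $x\in Y_{c_1}$ and $y\in g_mY_{c_m}$, because a point or core at either end that belongs to $e_1$ or $e_m$ would allow $m$ to be reduced.

The regular case of c) follows from \eqref{eq:chain} for $i=1$, together with \eqref{eq:far} and (C2). Next, by \eqref{eq:far}, two cores of $\Omega'$ at distance less than $L/2$ lie in a common $H'$-translate of $\Omega\cup S$. So $\Omega'$ is independent, and (F2) follows from Lemma \ref{lem:frame}.

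For (F1), we may assume that the endpoints are $x\in\hat U$ and $y\in g\hat U$ with $m$ minimal. If $m=0$, Lemma \ref{lem:frame} applies. If $m\ge1$, cover $[x,y]$ by the subsegment from $x$ to the end of $I_1$, those from the start of $I_i$ to the end of $I_{i+1}$, and the one from the start of $I_m$ to $y$. Any subsegment of length $\lambda$ lies in one of these. Each of them has both endpoints $O(\delta)$-close to a single set $g_i\hat U$. So (F1) follows from the stronger form in Lemma \ref{lem:frame}.

By \eqref{eq:far}, $H'=(*_{c\in S}K_c)\rtimes H$. If $h\in H$ fixes $c\in S$, then $d(u_c,hu_c)=O(\lambda)$. As $c$ is free, (F3) and (C3) force $h=1$. So $H$ acts freely on $S$, which gives the free product in a). If $g\in H'$ is not conjugate into a factor, then $g^n$ has $m\ge n$, so $d(o',g^no')\ge nL/2$. Hence $g$ moves every point by at least $L/2$. This proves (F3).

Finally, let $c\in S$ and $y\in U'\setminus Q_c$, and take $g$ with $y\in g\hat U$ and $m$ minimal. We claim that $\pi_c(y)$ is $O(\ell)$-close to $K_cu_c$. For $m=0$ this is \eqref{eq:side}. For $c_1=c$ it is \eqref{eq:chain}. For $c_1\ne c$ it follows from \eqref{eq:chain}, (P3) and \eqref{eq:side}. So by (P2), the points supplied by (C5) for $u=u_c$ are arbitrarily far from $U'$.
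\end{proof}

\section{Random packings}\label{sec:packings}

\subsection{Ghosts}

A \emph{site} is a pair $(b,y)$ with $y\in Q_b$. The \emph{zone} of a core $c$ is
\[
\cZ(c)=\{(b,y):b\sim c,\ d(y,Q_c)\le R\}.
\]
Two sites $(b,y)$ and $(b',y')$ are \emph{adjacent} if $(b,y)\in\cZ(b')$, $(b',y')\in\cZ(b)$ and $d(y,y')\le3R/2$.

A \emph{ghost} is a pair $(b,T)$ with $\emptyset\ne T\subset Q_b$ and $\diam T\le3R/2$. We regard it as a set of sites, which is finite by (C4). Two ghosts are \emph{adjacent} if every site of one is adjacent to every site of the other. A ghost is \emph{blocked} by $c$ if it is contained in $\cZ(c)$.

Number the types $1,2,\dots$. By (C4), a ghost of type $i$ is adjacent to at most $m_{ij}=2^{n_{ij}}$ ghosts of type $j$. Put
\[
x_j=\frac{2^{-j}}{\max_{i\le j}m_{ij}},\qquad\alpha_i=\sum_jm_{ij}x_j<\infty,\qquad p_j=x_je^{-\alpha_j}.
\]
Give a ghost $(b,T)$ of type $j$ the weight $(-1)^{|T|}p_j$. For $H\le G$, let $\GG_H$ be the weighted graph of $H$-orbits of ghosts, in which two orbits are adjacent if they have adjacent representatives. It satisfies \eqref{eq:KP}, with $\alpha=\alpha_i$ on ghosts of type $i$.

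\begin{lem}\label{lem:ghost}
Let $(H,A,B)$ be a frame, and let $(b,T)$ be a ghost with $T\subset\cN_\rho(U)$.
\begin{itemize}
\item[a)] If $b$ is frozen, the ghost is blocked by a member of $A$.
\item[b)] If $b$ is old and the ghost is not blocked by any member of $A$, then $T\subset\cN_{2R}(HB)$.
\item[c)] Let $b$ be free. Then $Q_b\cap\cN_\rho(U)$ has diameter $O(\rho)$. A ghost $(b',T')$ with $T'\subset\cN_\rho(U)$ is adjacent to $(b,T)$ if and only if it is blocked by $b$. If $b'$ is also free, this happens if and only if $b'\sim b$.
\end{itemize}
\end{lem}

\begin{proof}
Take $z\in Q_b$ within $O(\delta)$ of the midpoint of two farthest points of $T$. Then $T\subset B(z,3R/4+O(\delta))$ and $d(z,U)=O(\rho)$. So the ghost is blocked by any core $a\sim b$ that comes $O(\rho)$-close to $z$. Since $z$ is $O(\rho)$-close to $\pi_b(U)$, part a) follows from Lemma \ref{lem:proj}.

For b), suppose that $d(z,HB)\ge R$. Take $x\in Q_b\cap HB$, and $z'\in U$ nearest to $z$. The geodesic $[x,z']$ has a subsegment $J$ of length $\lambda$ that lies $O(\rho)$-close to $z$ and $O(\delta)$-close to $[x,z]$, and hence $O(\delta)$-close to $Q_b$. As $J$ misses $HB$, (F1) gives $a\in A$ with $\diam\pi_a(J)\ge\lambda/100$. This core conflicts with $b$ and passes $O(\rho)$-close to $z$, so it blocks the ghost. This contradiction shows that $d(z,HB)<R$, and b) follows.

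For c), Lemma \ref{lem:proj} shows that $\pi_b(\cN_\rho(U))$ has diameter $O(\rho)$. This set contains $Q_b\cap\cN_\rho(U)$. Let $y\in T$ and $y'\in T'$, and suppose that $b'\sim b$. By (C2) and (P1), $Q_{b'}$ passes $O(\delta)$-close to $\pi_b(y')$. So $d(y,Q_{b'})=O(\rho)$, and $(b,y)\in\cZ(b')$. If moreover $(b',y')\in\cZ(b)$, then $d(y,y')\le R+O(\rho)$, so the two sites are adjacent. Conversely, adjacent sites lie in each other's zones. If $b'$ is free too, the same argument with $b$ and $b'$ exchanged shows that $b'\sim b$ implies $(b',y')\in\cZ(b)$.
\end{proof}

For a frame $(H,A,B)$ and an $H$-invariant set $V\subset X$, let $\Gamma(H,A,B;V)\subset\GG_H$ consist of the orbits of those ghosts $(b,T)$ such that $b$ is old, $T\subset\cN_\rho(V)$, and no member of $A$ blocks $(b,T)$. For a state, put $\Gamma(\Omega,B)=\Gamma(H_\Omega,\Omega,B;U)$. By (F3) and (C3),
\begin{equation}\label{eq:inj}
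d(y,hy)\ge L/2\quad\text{if $h\in H_\Omega\setminus\{1\}$ and $y$ lies in a ghost not blocked by any member of $\Omega$.}
\end{equation}

\subsection{Random layers}

Let $(\Omega,B)$ be a state, $H=H_\Omega$, and let $B'$ follow $B$. Represent each $H$-orbit of candidates $c$ by the orbit of a ghost $(c,\{u\})$ with $u\in Q_c\cap HB'$. Let $\cF\subset\GG_H$ be the set of these representatives, which have negative weights.

By Lemma \ref{lem:ghost}c), the weighted graph on $\Gamma(\Omega,B)\cup\cF$ does not depend on the choices of $u$, and adjacency in $\cF$ corresponds to conflict. Together with \eqref{eq:inj}, the same lemma shows that no candidate conflicts with a translate of itself by a nontrivial element of $H$. So independent subsets of $\cF$ are the same as layers.

A \emph{step to $B'$} consists of choosing a layer with law $\PP[\Gamma(\Omega,B),\cF]$ and passing to the state $(\Omega',B')$. This rule is Borel and $G$-equivariant. The next proposition is the heart of the proof.

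\begin{prop}\label{prop:steps}
Suppose that $B'$ and $B''$ both follow $B$, and that $B''$ follows $B'$. Starting from a state $(\Omega,B)$, a step to $B'$ followed by a step to $B''$ gives the same law as a single step to $B''$.
\end{prop}

\begin{proof}
Split the candidates for the single step as $\cF_1\sqcup\cF_2$, where $\cF_1$ consists of those that meet $HB'$. Let $S_1\sqcup S_2$ be the random layer. By Lemma \ref{lem:shearer}, $S_1$ is distributed as the layer of a step to $B'$. Fix $S_1$, and define $\hat U,H',\Omega',U'$ from it as in \S\ref{sec:layers}. The conditional law of $S_2$ is $\PP[\Gamma_1,\cF_2']$, where
\[
\Gamma_1=(\Gamma(\Omega,B)\cup\cF_1)\setminus S_1^*,\qquad\cF_2'=\cF_2\setminus S_1^*.
\]
By Lemma \ref{lem:ghost}c), $\cF_2'$ represents the cores that meet $HB''$ and are free for the frame $(H,\Omega\cup S_1,B')$.

The two procedures give the same final state when the second layer is $H'S_2$. So we must show that $H'S_2$ is distributed as the layer of a step from $(\Omega',B')$ to $B''$. In the exceptional case of Lemma \ref{lem:fold} both layers are empty, so assume the regular case. Put
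\[
\Gamma_2=\Gamma(H,\Omega\cup S_1,B';U),\qquad\Gamma_3=\Gamma(H,\Omega\cup S_1,B';\hat U),
\]
and fix a finite set $E\subset\cF_2'$.

\medskip\noindent{\bf Claim 1.} $\zeta_{\Gamma_1}(E)=\zeta_{\Gamma_2}(E)$.

Apply Lemma \ref{lem:ghost} to the state $(\Omega,B)$. By part c), removing $S_1^*$ removes exactly the ghosts blocked by members of $S_1$. Among the cores that meet $HB'$ but not $HB$, the frozen ones contribute nothing to $\Gamma_2$, by part a). Neither do those that conflict with a member of $S_1$, by part c).

Each remaining core $c$ contributes one vertex of weight $-p_j$ to $\Gamma_1$, where $j$ is its type. To $\Gamma_2$ it contributes all $(c,T)$ with $\emptyset\ne T\subset Q_c\cap\cN_\rho(U)$. By part c) and \eqref{eq:inj}, these are finitely many distinct twins. Their total weight is $\sum_{T\ne\emptyset}(-1)^{|T|}p_j=-p_j$. Make these replacements one orbit at a time and use the continuity of $\zeta$.

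\medskip\noindent{\bf Claim 2.} $\zeta_{\Gamma_2}(E)=\zeta_{\Gamma_3}(E)$.

The argument follows Rips's contraction of the Rips complex. Call $d(y,U)$ the \emph{height} of a site $(b,y)$. By Lemma \ref{lem:ghost}b), the sites occurring in $\Gamma_3$ have height at most $3R$. Those of its ghosts whose sites all have height at most $\rho$ form $\Gamma_2$.

Let $v=(b,y)$ be a site occurring in $\Gamma_3$, of height $t>\rho$. Since $b$ meets $\cN_{11\ell}(U)$, there is $y^-\in Q_b$ within $O(\ell)$ of the point of $[y,\pi_U(y)]$ at distance $\rho/2$ from $y$. The site $v^-=(b,y^-)$ has height less than $t$. Every geodesic from $y$ to $\cN_{11\ell}(U)$ passes $O(\ell)$-close to $y^-$. This has two consequences.
\begin{itemize}
\item[(i)] If $P$ is $2\lambda$-quasiconvex and meets $\cN_{11\ell}(U)$, then $d(y^-,P)\le\max\{d(y,P),\rho\}$.
\item[(ii)] If $d(y',U)\le t$, then $d(y^-,y')\le\max\{d(y,y'),\rho\}$.
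\end{itemize}
For (i), consider a triangle with vertices $y$, $\pi_P(y)$ and a point of $P\cap\cN_{11\ell}(U)$. It shows that $y^-$ is $O(\ell)$-close to $P$ or to $[y,\pi_P(y)]$. In the second case its distance to $P$ is smaller than that of $y$. For (ii), consider a triangle with vertices $y$, $y'$ and $\pi_U(y')$. If $y^-$ is $O(\ell)$-close to $[y,y']$, then $d(y^-,y')<d(y,y')$. Otherwise $y^-$ is $O(\ell)$-close to a point of $[y',\pi_U(y')]$ at distance at least $t-\rho/2-O(\ell)$ from $U$. Then $d(y^-,y')\le\rho/2+O(\ell)$.

By (i), we have $y^-\in\cN_\rho(\hat U)$, and $v^-$ lies in every zone $\cZ(c)\ni v$ for which $c$ meets $HB''$. By (i) and (ii), $v^-$ is adjacent to every neighbour of $v$ that has height at most $t$ and whose core meets $HB'$.

We now delete the $H$-orbits of sites of height greater than $\rho$, together with the ghosts containing them, in order of decreasing height. When the turn of $v$ comes, all remaining sites have height at most $t$. By \eqref{eq:inj}, the orbits of ghosts to be deleted correspond bijectively to the remaining ghosts that contain $v$. These fall into pairs $\gamma$ and $\gamma\cup\{v^-\}$, with $v^-\notin\gamma$.

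The two members of a pair have opposite weights and are adjacent to the same remaining ghosts. They are also blocked by the same cores meeting $HB''$. So by Lemma \ref{lem:ghost}c) for the frame $(H,\Omega\cup S_1,B')$, they have the same neighbours in $E$. Thus they are twins of total weight zero, and deleting them does not change $\zeta(E)$. There are finitely many heights, and within each height we pass to the limit by continuity. We end with $\Gamma_2$.

\medskip\noindent{\bf Claim 3.} Let $\cF'$ be the set of candidates for the step from $(\Omega',B')$ to $B''$. Passing from $H$-orbits to $H'$-orbits gives an isomorphism of weighted graphs $\Gamma_3\cup\cF_2'\to\Gamma(\Omega',B')\cup\cF'$ that maps $\cF_2'$ onto $\cF'$.

We use the regular case of Lemma \ref{lem:fold}c) throughout. A core represented in $\cF_2'$ comes within $11\ell$ of $HB'$ and conflicts with no member of $S_1$. So it stays more than $L/100$ away from each set $Y$ in that lemma. Hence it is free for $(\Omega',B')$, and distinct $H$-orbits of such cores give distinct $H'$-orbits. Conversely, a candidate in $\cF'$ has a translate that meets $B''$, and this translate is represented in $\cF_2'$. We use the same representing ghosts on both sides.

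Now consider a ghost $(b,T)$ with $T\subset\cN_{4R}(HB')$. It lies in $\cN_\rho(U')$ if and only if it lies in $\cN_\rho(\hat U)$. It is blocked by a member of $\Omega'$ if and only if it is blocked by a member of $\Omega\cup S_1$. By Lemma \ref{lem:ghost}b), $\Gamma_3$ therefore maps into $\Gamma(\Omega',B')$, and every vertex of $\Gamma(\Omega',B')$ has a representative $(b,T)$ with $T\subset\cN_{4R}(HB')$.

The core $b$ of this representative meets $H'B'$. If it missed $HB'$, it would conflict with a member of $S_1$. It would then be frozen for $(H,\Omega\cup S_1,B')$, and the ghost would be blocked by Lemma \ref{lem:ghost}a). So $b$ meets $HB'$, and the map is onto.

Finally, all the ghosts involved lie in $\cN_{2R}(HB')$. If $\gamma$ and $\gamma'$ are two of them, $g\in H'$, and $g\gamma'$ is adjacent or equal to $\gamma$, then $d(HB',gHB')<L/2$, so $g\in H$. Hence the map is injective and preserves both adjacency and non-adjacency. This proves Claim 3.

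\medskip
By the three claims, the two laws for the second layer give the same probability to containing any finite set. So they are equal.
\end{proof}

\subsection{Invariance and occurrence of all types}

\begin{proof}[Proof of Theorem \ref{thm:packing}]
Fix $o\in X$ and put $r_n=4n\ell-1$ and $B_n=B(o,r_n)$. Start from the state $(\emptyset,B_0)$ and take steps to $B_1,B_2,\dots$. This gives states $(\Omega_n,B_n)$, with groups $H_n$ and sets $U_n$. The increasing union $\omega=\bigcup_n\Omega_n$ is a packing. Let $\nu_o$ be its law.

\medskip\noindent\emph{Invariance.}
Let $d(o,o')\le1$, and run the process instead along the balls
\[
B(o,-1),\quad B(o',2\ell-1),\quad B(o,4\ell-1),\quad B(o',6\ell-1),\quad\dots
\]
By Proposition \ref{prop:steps}, omitting every second ball does not change the law of $\omega$. Omitting those centred at $o'$ gives $\nu_o$. Omitting the nonempty ones centred at $o$ gives a law that depends only on $o'$, since a step from an empty state involves no old cores. Taking $o=o'$ shows that this law is $\nu_{o'}$. As $X$ is connected, $\nu_o$ does not depend on $o$. Since $g\nu_o=\nu_{go}$, it is $G$-invariant.

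\medskip\noindent\emph{Parts b) and c).}
In the $n$th layer choose representatives of the $H_{n-1}$-orbits that meet $B_n$. Part b) follows from Lemma \ref{lem:fold}a). For c), keep finitely many of these representatives. Repeat the steps, using at each stage only the orbits of the kept cores under the group generated so far. These sets are still layers. We reach a state whose group is generated by the chosen factors, and this group acts cocompactly on the quasiconvex set $U$ of that state.

\medskip\noindent\emph{Part a).}
Say that \emph{there is room at time $n$} if some point $x$ satisfies $d(x,U_n)\ge\ell$ and $d(x,H_no)\le r_n+7\ell$.

Suppose that there is room at time $n$, and let $c$ have type $i$. By (C5) there is $x'$ with $d(x',Q_c)=\lambda$. Put $y'=\pi_c(x')$ and $y=\pi_{U_n}(x)$. Lemma \ref{lem:turn} gives $g$ with $d(gx',x)\le\delta$ and $(gy'|y)_x\le\delta$. For $q\in gQ_c$ and $u\in U_n$, (P1) gives
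\[
(q|gy')_x\ge\lambda-O(\delta)\qquad\text{and}\qquad(u|y)_x\ge\ell-O(\lambda).
\]
Hence $(q|u)_x=O(\delta)$ and $d(q,u)\ge\ell$. So $gc$ is free. It comes within $2\lambda$ of $x$, so it is a candidate for a single step from $B_n$ to $B_{n+2}$. By Proposition \ref{prop:steps} and the bound on $\zeta$, the conditional probability at time $n$ that $\omega$ contains a core of type $i$ is at least $p_ie^{-\alpha_i}$. By L\'evy's zero-one law, it now suffices to show that there is always room at infinitely many times.

If the step from $B_n$ to $B_{n+1}$ has a candidate $c$, then there is room at time $n$. Indeed, $\diam Q_c\ge L$ by (C5), so $Q_c$ contains a point $x$ with $d(x,u_c)=2\ell+O(\delta)$. We have $d(x,U_n)\ge2\ell-O(\lambda)$ by Lemma \ref{lem:proj}, and $d(x,H_no)\le r_n+6\ell+O(\lambda)$. So we are done if infinitely many layers are nonempty.

Otherwise let $m$ be least such that $\Omega_n=\Omega_m$ for all $n\ge m$. There are points $z$ with $D=d(z,U_m)$ arbitrarily large. This is Lemma \ref{lem:fold}b) if $m\ge1$, and it is trivial if $m=0$. Consider the half of $[\pi_{U_m}(z),z]$ that contains $z$. It is at distance at least $D/2$ from $U_m$. By (P1), the function $d(\cdot,H_mo)$ increases along it by at least $D/2-O(\lambda)$. So at some point $x$ of it, this function takes the value $r_n+2\ell$ for some $n\ge m$, and $n\to\infty$ as $D\to\infty$. Since $U_n=U_m\cup H_mB_n$, the point $x$ shows that there is room at time $n$.
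\end{proof}

\end{document}
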